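\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,mathtools,esint}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pt}{\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\ld}{\lambda}
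\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On finite time blow-up below the ground state for the focusing energy-critical NLS on tori and waveguides via local semivirials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the blow-up half of the ground state dichotomy for
\begin{align}\label{nls_abstract}
i\pt_t u+\Delta_{x,y}u=-|u|^{\frac{4}{D-2}}u\tag{NLS}
\end{align}
on $\R^d_x\times\T^n_y$, $D=d+n\geq3$, for $H^1$ data without decay or symmetry. On $\R^d\times\T$, every solution with negative semivirial and energy below Luo's threshold $m_c$ blows up in finite time, whatever its mass $c$. On every $\R^d\times\T^n$, including $\T^3$ and $\T^4$, a solution with energy at most $E(W)-\delta$ and mass small in terms of $\delta$ blows up as soon as its kinetic energy exceeds that of the Aubin--Talenti function $W$. This complements the global existence theorems of Yue, Kwak and Chen--Wang. Since a torus carries no convex virial weight, we use a stopping time argument to cut space-time into boxes on which a semivirial, taken in directions chosen by the solution, is almost non-negative. The errors are controlled by an a priori bound for time averages of the kinetic energy, valid at all energies.
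\end{abstract}

\section{Introduction and main results}
This paper deals with the focusing energy-critical nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
i\pt_t u+\Delta_{x,y}u=-|u|^{\alpha}u,\qquad \alpha=\frac{4}{D-2},
\end{align}
on $\MM=\R^d_x\times\T^n_y$, where $\T=\R/2\pi\Z$, $d\geq0$, $n\geq1$ and $D=d+n\geq3$. Its mass and energy are
\[
M(u):=\|u\|_2^2,\qquad E(u):=\frac12\|\nabla u\|_2^2-\frac{1}{\alpha+2}\|u\|_{\alpha+2}^{\alpha+2}.
\]
On $\R^D$ the dynamics are organized by the stationary solution $W(z)=(1+\frac{|z|^2}{D(D-2)})^{1-D/2}$. We write
\[
G:=\|\nabla W\|^2_{L^2(\R^D)},\qquad E_W:=E(W)=G/D.
\]
The picture put forward by Kenig and Merle \cite{KM} is a dichotomy: a solution with $E(u)<E_W$ should be global if $\|\nabla u\|_2^2<G$, and should blow up in finite time if $\|\nabla u\|_2^2>G$.

The first half is well understood. On $\R^D$ it is due to Kenig and Merle for radial data, and to Killip--Visan \cite{KV}, Dodson \cite{Dodson} and Su--Zhao \cite{SZ} in general. With thresholds corrected by a multiple of the mass, global existence was proved by Yue \cite{Yue} on $\T^4$, by Kwak \cite{Kwak} on higher dimensional tori, by Chen and Wang \cite{CW} on $\T^3$, and by Yu, Yue and Zhao \cite{YYZ} on $\R\times\T^3$. On $\R^d\times\T$, Luo \cite{Luo} identified a threshold for every value of the mass and proved scattering below it for $d=3$.

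Much less is known about the second half. Glassey's argument \cite{Glassey} and its radial version \cite{OT91} rest on the convex weight $|z|^2$, and a torus has no non-constant convex function. The periodic results known to us treat the one-dimensional quintic equation \cite{OT90}, or data whose symmetries reduce the problem to a star-shaped domain \cite{Kavian}, or are perturbative constructions in the spirit of \cite{BGT}. On $\R^d\times\T$ the weight $|x|^2$ is available, and Luo \cite{Luo} obtained blow-up for $d=2,3$ when $|x|u(0)\in L^2$. Removing such a hypothesis is difficult even on $\R^D$, where for a long time one could only prove blow-up or unbounded growth \cite{DWZ}. Recently Yang \cite{Yang} and Liu--Yang \cite{LY} removed it on $\R^D$ for equations of critical regularity $0<s_c\leq\frac12$. Their key estimate fails for $s_c>\frac12$, and they name waveguides as an open direction. Equation \eqref{nls} has $s_c=1$.

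\subsubsection*{Semivirials}
For a symmetric $D\times D$ matrix $H$ with $0\leq H\leq\Id$ and $\tr H\geq D-2$ we put
\begin{align}\label{def QH}
Q_H(u):=\int H\nabla u\cdot\nabla\bar u-\frac{\tr H}{D}\|u\|_{\alpha+2}^{\alpha+2},\qquad \cI_H(u):=E(u)-\frac12Q_H(u).
\end{align}
The conditions on $H$ give $\cI_H\geq0$. The usual virial functional is $Q_{\Id}$. If $n=1$ and $H_x$ is the projection onto $\R^d_x$, then $Q:=Q_{H_x}$ is the semivirial of \cite{Luo}, and the threshold introduced there is
\[
m_c:=\inf\{E(u):u\in H^1(\R^d\times\T),\ M(u)=c,\ Q(u)=0\}.
\]
In our proofs $H$ will vary from one region of space-time to another.

\subsubsection*{Main results}
By a \emph{solution} on an interval $J$ we mean a distributional solution $u\in C(J;H^1(\MM))$ of \eqref{nls} which conserves mass and energy and lies in $L^{2\alpha+2}(J'\times\MM)$ for all compact $J'\subset J$. By the Strichartz estimates \cite{KVtori,Barron}, this includes the $X^1$-solutions of the critical local theory \cite{HTT1,HTT2}, which are those used in \cite{Luo,Yue,CW}. A bound on $|J|$ therefore means blow-up in finite time in both time directions.

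\begin{theorem}[Blow-up below threshold on $\R^d\times\T$]\label{thm waveguide}
Let $d\geq2$ and $n=1$. Let $u\neq0$ be a solution on $J\ni0$ with
\[
E(u)<m_{M(u)}\quad\text{and}\quad Q(u(0))<0.
\]
Then $|J|$ is bounded by a constant depending only on $d$, $M(u)$ and $m_{M(u)}-E(u)$.
\end{theorem}

\begin{theorem}[Blow-up below $W$ on tori and general waveguides]\label{thm torus}
Let $d\geq0$, $n\geq1$ and $D\geq3$. For every $\delta>0$ there are $c_\delta,C_\delta>0$ such that every solution on $J\ni0$ with
\[
M(u)\leq c_\delta,\qquad E(u)\leq E_W-\delta,\qquad \|\nabla u(0)\|_2^2\geq G
\]
satisfies $|J|\leq C_\delta M(u)$.
\end{theorem}

Together with the known results on the other side of the threshold, these theorems decide the fate of a solution from its initial datum.

\begin{corollary}[Dichotomy]\label{cor}
Let $u$ be the maximal $X^1$-solution with datum $u_0\in H^1(\MM)\setminus\{0\}$.
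\begin{itemize}
\item[(i)] Let $\MM=\R^3\times\T$ and $E(u_0)<m_{M(u_0)}$. Then $u$ scatters if $Q(u_0)>0$. Otherwise it blows up in finite time in both directions.
\item[(ii)] Let $\MM=\T^3$ or $\T^4$, let $E(u_0)\leq E_W-\delta$, and let $M(u_0)$ be sufficiently small in terms of $\delta$. Then $u$ is global if $\|\nabla u_0\|_2^2<G$. Otherwise it blows up in finite time in both directions.
\end{itemize}
\end{corollary}

Both theorems depend on the following estimate, in which the energy is arbitrary.

\begin{theorem}[A priori bound]\label{thm apriori}
There are $c_0,C>0$, depending only on $D$, with the following property. Let $u$ be a solution on $[t-2h,t+2h]$, and assume $M(u)\leq c_0$ or $n=1$. Then
\begin{align}\label{apriori}
\frac1h\int_{t-h}^{t+h}\Big(\|\nabla u(s)\|_2^2+\|u(s)\|_{\alpha+2}^{\alpha+2}\Big)\,ds\leq C\Big(1+E(u)_++\frac{h_0^2}{h^2}\Big).
\end{align}
Here $h_0=M(u)$ if $M(u)\leq c_0$, and otherwise $h_0$ depends only on $D$ and $M(u)$.
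\end{theorem}

We make three remarks on the hypotheses.
\begin{itemize}
\item[(i)] Theorem \ref{thm waveguide} is \cite[Thm.~1.3]{Luo} without the finite variance assumption and without the restriction $d\leq3$.
\item[(ii)] The mass has to be restricted in Theorem \ref{thm torus}. On $\T^D$ the data $ae^{iy_1}$ generate global solutions, and for large $a$ they satisfy the other two hypotheses. It also has to be restricted in Theorem \ref{thm apriori}. On $\R^{D-2}\times\T^2$ the $y$-independent solitary waves have zero energy, fixed mass and arbitrarily large gradient.
\item[(iii)] Our constant $c_\delta$ tends to zero with $\delta$. Thus on a torus the threshold is sharp in the limit of small mass, and we do not determine the exact threshold at a fixed mass. On $\R^d\times\T$ there is no such loss.
\end{itemize}

The proofs have to overcome two obstacles.
\begin{itemize}
\item[(i)] \emph{There is no global virial identity.} We use only the local conservation of mass and momentum. If the averaged stress tensor is negative in three directions, then it is spread out in these directions, and at typical points the mass of a cube of side $r$ decays almost like $r^3$. A concentrating bubble needs mass of order $r^2$. So almost all of the potential energy lies in space-time boxes where the stress has at most two significantly negative directions, and there the semivirial in the other $D-2$ directions is almost non-negative. This suffices, because all the functionals $Q_H$ detect the same threshold $E_W$ on $\R^D$. The last fact extends an observation of Luo \cite{Luo} on Euclidean profiles. The link between rank and dimension is a time-dependent relative of the results on divergence-free measures in \cite{DR,ADHR}; for martingale methods in that subject see \cite{ASW}.

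\item[(ii)] \emph{Two negative directions are a borderline case.} The errors in (i) are proportional to the kinetic energy, so we need \eqref{apriori}. In the $D-2$ directions normal to a sheet, \eqref{nls} is mass-critical, and a sheet can have zero energy and huge kinetic energy. We exclude sheets of small mass by a virial weight which solves a transport problem with the constraint $\Delta\phi\leq1$. Controlling the time derivative of a mass-adapted weight by monotonicity is the idea of \cite{Yang,LY}, where the weights are one-dimensional. Convex functions adapted to small planar sets appear in \cite{ACP}. Our weight is only $C^{1,1}$, and we handle the fourth order term in the virial identity by a paradifferential normal form in the spirit of \cite{Bony,Shatah}.
\end{itemize}

\subsubsection*{Outline of the paper}
Section \ref{sec notation} fixes the notation. The decomposition into boxes is constructed in Section \ref{sec stopping}, and sheets are excluded in Section \ref{sec sheets}. Section \ref{sec blowup} contains the proofs of the main results.

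\subsection{Notation and definitions}\label{sec notation}
The letter $C$ without arguments, and the constants implied by $\lesssim$, depend only on $D$. Points of $\MM$ are written $z=(x,y)$. For matrices, $A:B=\sum A_{ab}B_{ab}$, and for a vector field, $(\nabla U)_{ab}=\pt_aU_b$. A subspace is identified with the orthogonal projection onto it. To a solution we attach
\begin{gather*}
\rho:=|u|^2,\qquad j:=2\im(\bar u\nabla u),\qquad S:=4\re(\nabla u\otimes\nabla\bar u),\qquad e:=\tr S,\\
p:=\frac4D|u|^{\alpha+2},\qquad T:=S-p\,\Id,\qquad \cK(t):=\int_\MM(e+p)\,dz.
\end{gather*}
Then
\begin{align}\label{basic}
j\otimes j\leq\rho S,\qquad 8E(u)=\int_\MM\big(e-(D-2)p\big)\,dz,\qquad 4Q_H(u)=\int_\MM H:T\,dz.
\end{align}
Since $|u|^\alpha u\in L^2_{t,z}$ locally in time, mollification in $z$ justifies the local conservation laws
\begin{align}\label{laws}
\pt_t\rho+\diver j=0,\qquad \pt_tj+\diver T=\nabla\Delta\rho .
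\end{align}

A \emph{small cell} is a cube in $\MM$ of side $r\leq2\pi$. If $n=1$, a \emph{large cell} is the product of $\T$ with a cube in $\R^d$ of side $r>2\pi$. The \emph{active directions} are $\R^D$ for a small cell and $\R^d_x$ for a large one. We set
\[
k:=2\ \text{ for small cells},\qquad k:=0\ \text{ for large cells}.
\]
In both cases there are at least $k+1$ active directions. A \emph{box} is a set $B=I\times\Omega$, where $I$ is a time interval and $\Omega$ is a cell of side $r$. Given widths $\vare_t,\vare_x$, its \emph{core} is $B^\circ=I^\circ\times\Omega^\circ$. Here $I^\circ$ and $\Omega^\circ$ consist of the points at distance at least $\vare_t|I|$ from $\pt I$ and $\vare_xr$ from $\pt\Omega$. For a density $f$ we write $f(B)=\int_Bf\,dz\,dt$.

We shall use Dorronsoro's inequality \cite{Dorronsoro}. If $\Omega_0$ is a Euclidean cube and $\Omega$ runs over its dyadic subcubes, of side $r_\Omega$, then
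\begin{align}\label{dorronsoro}
\sum_{\Omega}r_\Omega^{-2}\inf_{g\text{ affine}}\int_\Omega|f-g|^2\lesssim\int_{\Omega_0}|\nabla f|^2 .
\end{align}

\section{A stopping time decomposition}\label{sec stopping}
In the next statement $\ld_1(B)\geq\ld_2(B)\geq\cdots$ are the eigenvalues of the quadratic form $-T(B)/q(B)$ on the active directions of $B$.

\begin{proposition}[Decomposition into boxes]\label{prop boxes}
For every sufficiently small $\vare>0$ there are $b\in2^\N$, numbers $\beta,A>0$ and widths $\vare_t,\vare_x$, and for every $\kappa>0$ there is then $\sigma\in(0,1)$, such that the following holds. Let $u$ be a solution on $[t_0-\tau,t_0+\tau]$ of mass $M>0$. Let $L$ satisfy one of the conditions
\begin{itemize}
\item[(a)] $2\pi/L\in\N$ and $M\leq\sigma L^2$;
\item[(b)] $n=1$, $L\in2\pi b^{\N}$ and $M+M^{D/2}\leq\sigma\sqrt L$.
\end{itemize}
Put $Z:=\beta L^2M/\tau$ and $q:=e+p+\beta L^2\rho/(2\tau^2)$, and assume
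\begin{align}\label{short}
\int_{t_0-\tau}^{t_0+\tau}\cK\,dt\leq Z/2.
\end{align}
Then for each $(s,z_0)\in[t_0-\tau,t_0]\times[0,L]^D$ there is a family $\cB$ of disjoint boxes in $\Sigma:=[s,s+\tau)\times\MM$, all of them small in case (a), with these properties.
\begin{itemize}
\item[(i)] Every $B=I\times\Omega\in\cB$ satisfies $\ld_{k+1}(B)\leq\vare$ and
\[
q(B\setminus B^\circ)\leq\vare q(B),\qquad r^2|I|^{-2}\rho(B)\leq Aq(B),\qquad r^{-2}\rho(B)\leq\kappa q(B).
\]
\item[(ii)] Every small $B\in\cB$ satisfies $\sup_{t\in I}\int_\Omega\rho\,dz\leq\kappa r^2$.
\item[(iii)] The average of $p(\Sigma\setminus\bigcup\cB)$ over $(s,z_0)$ is at most $C\vare(Z+\tau)$.
\end{itemize}
\end{proposition}

Note that $q(\Sigma)\leq Z$. The constants are chosen in the following order. Let $\vare_x\leq\vare^2$ be a power of $2$, let $\Theta$ be large, and let $b\geq\max\{4/\vare_x,\Theta^{1/\vare}\}$ be a power of $2$. Let $\beta$ be a small multiple of $b^{-5}$, put $n_b:=(D+2)\log_2b$, and let $\vare_t\leq\vare^2/n_b$ be a power of $2$. Then take $A$ large. All of these depend only on $\vare$ and $D$. We may assume that $\kappa$ is small in terms of them. Next come a large integer $\ell$ and a small number $\delta_1$, and $\sigma$ is chosen last.

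\subsection{Construction of the boxes}
Fix $(s,z_0)$. We define nested partitions of $\Sigma$. The boxes of generation $i$ have side $r_i=Lb^{-i}$. Each box carries a number $\mu$ such that
\begin{align}\label{invariant}
\sup_{t\in I}\int_\Omega\rho\,dz\leq\mu,\qquad \xi:=\frac{|I|\,q(B)}{r^2\mu}\leq\beta .
\end{align}
In generation $0$ we take $I=[s,s+\tau)$, the cells of side $L$ of the grid with vertex $z_0$, and $\mu=M$. Then \eqref{invariant} holds because $q(\Sigma)\leq Z$.

Given a box $I\times\Omega$, divide $\Omega$ into the cells $\Omega'$ of side $r/b$ of the grid with vertex $z_0$, which we call its children. Put
\[
\mu':=\max\Big\{b^{-D}\mu,\ \sup_{t\in I}\int_{\Omega'}\rho\,dz\Big\}\leq\mu .
\]
For each child, bisect $I$ once. Then keep bisecting every interval $I'$ for which $I'\times\Omega'$, with the number $\mu'$, violates the second condition in \eqref{invariant}. After $\nu$ bisections $\xi'\leq2^{-\nu}b^{D+2}\xi$, so at most $n_b$ of them are needed. The resulting boxes form the next generation.

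We equip $\Sigma$ with the probability measure $\PP=q\,dz\,dt/q(\Sigma)$ and the filtration $(\cF_i)$ generated by these partitions. Let $B_i=I_i\times\Omega_i$ be the box of generation $i$ containing a random point, with numbers $\mu_i,\xi_i$. For $f=\rho,j,S,p,T$ the ratios $[f]_i:=f(B_i)/q(B_i)$ form martingales, and $[\rho]_i>0$ almost surely. Define
\[
v_i:=\frac{[j]_i}{[\rho]_i},\qquad R_i:=[\rho]_i\,v_i\otimes v_i,\qquad X_i:=\frac{r_i^2[\rho]_i}{|I_i|^2},\qquad
\mathfrak a_i:=\frac{1}{r_i^2q(B_i)}\int_{I_i}\inf_g\int_{\Omega_i}|u-g|^2\,dz\,dt .
\]
The infimum is over functions that are affine in the active directions; on a large cell their coefficients may depend on $y$. By \eqref{basic} we have $0\leq R_i\leq[S]_i$, so $\tr R_i\leq1$. The oscillation over the next $\ell$ generations is measured by
\[
O_i^2:=\mathfrak a_i+\EE\Big[\big|[T]_{i+\ell}-[T]_i\big|^2+|R_{i+\ell}-R_i|^2+[\rho]_{i+\ell}|v_{i+\ell}-v_i|^2\,\Big|\,\cF_i\Big].
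\]

\begin{lemma}\label{lem moments}
We have $X_0\leq2/\beta$, $\ \EE[X_{i+1}|\cF_i]\leq\frac12X_i+C(b,\beta)$, and $\EE\sum_iO_i^2\lesssim\ell$.
\end{lemma}

\begin{proof}
The bound on $X_0$ follows from the definition of $q$. Summing over the boxes $B'\subset B_i$ of the next generation,
\[
\EE[X_{i+1}|\cF_i]=\sum_{B'}\frac{r_{i+1}^2\,\rho(B')}{|I'|^2q(B_i)}.
\]
If $\xi_i\leq b^{-D-2}\beta$, every interval is bisected exactly once, and the sum equals $4b^{-2}X_i$. Otherwise $X_i\leq1/\xi_i\leq b^{D+2}/\beta$, and the sum is at most $4^{n_b}X_i\leq C(b,\beta)$.

The intervals attached to a given cell partition $[s,s+\tau)$. Hence \eqref{dorronsoro}, applied for fixed $y$ on large cells, gives $\EE\sum\mathfrak a_i\lesssim1$. If $Y_i\in[0,1]$ is a submartingale, then $\EE(Y_{i+\ell}-Y_i)^2\leq\EE Y_{i+\ell}^2-\EE Y_i^2$, and these numbers sum to at most $\ell$. This applies to $[p]_i$ and to the values of the forms $[S]_i$ and $R_i$ on a unit vector. For $R_i$ we use the convexity of $(j,\rho)\mapsto j^2/\rho$. Finally,
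\[
\EE\big([\rho]_{i+\ell}|v_{i+\ell}-v_i|^2\big)=\EE\tr R_{i+\ell}-\EE\tr R_i,
\]
which also sums to at most $\ell$.
\end{proof}

We call the box $B_i$
\begin{itemize}
\item \emph{regular} if $q(B_i\setminus B_i^\circ)\leq\vare q(B_i)$, $X_i\leq A$ and $O_i\leq\delta_1$;
\item \emph{terminal} if it is regular, $\mu_i|I_i|\leq\kappa r_i^2q(B_i)$ and $\ld_{k+1}(B_i)\leq\vare$.
\end{itemize}
A terminal box satisfies Proposition \ref{prop boxes} (i).

\subsection{Decay of the mass in one generation}
\begin{lemma}\label{lem step}
If $B_i$ is regular and not terminal, then $\PP(\mu_{i+1}>\Theta b^{-k-1}\mu_i\,|\,\cF_i)\leq2\vare$.
\end{lemma}

\begin{proof}
We drop the index $i$. Rescaling $(t,z)$ by $(r^2,r)$, multiplying $j$ by $r$, and multiplying $S,p,q$ by $r^2$ preserves \eqref{laws} and the definitions above. So we may assume $r=1$. All test functions below depend only on time and the active directions.

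\subsubsection*{Step 1: Reduction to heavy children}
Let $\Omega'\subset\Omega^\circ$ be a child. Its triple $3\Omega'$ in the active directions lies in $\Omega$. Take a cut-off $\eta$ supported in $3\Omega'$ with $\eta=1$ on $\Omega'$ and $|\nabla\eta|\lesssim b$. By \eqref{basic} and \eqref{laws}, the time derivative of $(\int\eta^2\rho)^{1/2}$ is at most $Cb(\int_\Omega e)^{1/2}$ in size. By \eqref{invariant} its oscillation on $I$ is at most $Cb\sqrt{\beta\mu}$. The choice of $\beta$ gives
\[
\sup_{t\in I}\int_{\Omega'}\rho\,dz\leq2|I|^{-1}\rho(I\times3\Omega')+b^{-3}\mu .
\]
Call $\Omega'\subset\Omega^\circ$ \emph{heavy} if $|I|^{-1}\rho(I\times3\Omega')>\frac14\Theta b^{-k-1}\mu$, and let $\mathcal H$ be the union of the heavy children. All other children in $\Omega^\circ$ have $\mu'\leq\Theta b^{-k-1}\mu$. Since $q(B\setminus B^\circ)\leq\vare q(B)$, it suffices to show
\begin{align}\label{heavy}
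q(I^\circ\times\mathcal H)\leq\vare q(B).
\end{align}

\subsubsection*{Step 2: The case $\mu|I|>\kappa q(B)$}
The optimal $g$ in the definition of $\mathfrak a$ is an orthogonal projection of $u$. As it is affine, $\int_{3\Omega'}|g|^2\lesssim b^{-k-1}\int_\Omega|g|^2\leq b^{-k-1}\mu$. Therefore
\[
|I|^{-1}\rho(I\times3\Omega')\leq Cb^{-k-1}\mu+2\delta_1^2q(B)/|I|\leq\big(Cb^{-k-1}+2\delta_1^2/\kappa\big)\mu .
\]
For large $\Theta$ and small $\delta_1$ there is no heavy child.

\subsubsection*{Step 3: A test field}
In the remaining case we have $\rho(B)\leq\kappa q(B)$ and $\ld_{k+1}(B)>\vare$. We restrict vectors and matrices to the active directions and put $\widetilde T:=[T]-R$. Since $R\geq0$, the matrix $-\widetilde T$ has an invariant subspace $\Pi$ of dimension $k+1$ on which it exceeds $\vare$.

There are at most $Cb^{k+1}/\Theta$ heavy children. So there is $\psi\in C_c^\infty(\Pi;[0,1])$, smooth at scale $1/b$, with $\psi=1$ on the projection of $\mathcal H$ and $\int\psi\lesssim1/\Theta$. Let $Y$ be the convolution of $\psi$ with the gradient of the fundamental solution of the Laplacian on $\Pi$. Then $\diver Y=\psi$ and $\|Y\|_\infty\lesssim\Theta^{-1/3}$. We extend $\psi$ and $Y$ as constants along $\Pi^\perp$.

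Take cut-offs $\zeta\in C_c^\infty(I)$ and $\chi\in C^\infty_c(\Omega)$, equal to $1$ on $I^\circ$ and $\Omega^\circ$, and put $U:=\chi\,(-\widetilde T|_\Pi)^{-1}Y$. For large $\Theta$,
\begin{align}\label{lower}
-\widetilde T:\nabla U=\diver(\chi Y)\geq\chi\psi-C\vare_x^{-1}\Theta^{-1/3}\geq\mathbf 1_{\mathcal H}-\vare/2 .
\end{align}
In the next step $C'$ denotes constants depending only on $\vare$ and $D$. Such a constant bounds $\|U\|_{C^3}$, $|I|\|\zeta'\|_\infty$ and $|I|^2\|\zeta''\|_\infty$.

\subsubsection*{Step 4: The momentum balance}
We test the second law in \eqref{laws} with $\zeta U$, test the first with $\zeta\,v\cdot U$, and subtract:
\begin{align}\label{balance}
\int_B\zeta'\,U\cdot(j-\rho v)+\int_B\zeta\,\nabla U:(T-j\otimes v)=\int_B\zeta\rho\,\Delta\diver U .
\end{align}
The right side is at most $C'\kappa q(B)$ in size. We claim that
\begin{align}\label{freeze}
\Big|\int_B\zeta'\,U\cdot(j-\rho v)\Big|+\Big|\int_B\zeta\,\nabla U:(T-j\otimes v-\widetilde Tq)\Big|\leq C'(1+\sqrt A)(2^{-\ell}+\delta_1)\,q(B).
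\end{align}
Indeed, $|v|\leq[\rho]^{-1/2}$ and $\int_B|j|\leq[\rho]^{1/2}q(B)$. So the two densities in \eqref{freeze} have $L^1$-norms at most $2\sqrt A|I|q(B)$ and $Cq(B)$, respectively. The boxes of generation $i+\ell$ have relative size at most $2^{-\ell}$ in time and in the active directions. Replacing $\zeta'U$ and $\zeta\nabla U$ by constants on these boxes therefore costs $C'(1+\sqrt A)2^{-\ell}q(B)$. After that, only the following ratios matter, where primes refer to generation $i+\ell$:
\begin{align*}
[j-\rho v]'&=[\rho]'(v'-v),\\
[T-j\otimes v]'-\widetilde T&=([T]'-[T])-(R'-R)+[\rho]'\,v'\otimes(v'-v).
\end{align*}
By Cauchy--Schwarz and $\tr R'\leq1$, the conditional expectations of their norms are at most $[\rho]^{1/2}\delta_1\leq\sqrt A|I|\delta_1$ and $3\delta_1$. This proves \eqref{freeze}.

By the choice of $\kappa$, $\ell$ and $\delta_1$, \eqref{balance} and \eqref{freeze} give $|\int_B\zeta\,(\widetilde T:\nabla U)\,q|\leq\frac\vare2q(B)$. Together with \eqref{lower} this is \eqref{heavy}.
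\end{proof}

\subsection{Proof of Proposition \ref{prop boxes}}
We need a standard counting lemma.

\begin{lemma}\label{lem count}
Let $(\cF_i)$ be any filtration, let $F_i\in\cF_{i+\nu}$ for a fixed $\nu\geq1$, and put $\pi_i=\PP(F_i|\cF_i)$. With probability at least $1-\vare$ we have, for all $N$,
\[
\sum_{i<N}\mathbf 1_{F_i}\leq2\sum_{i<N}\pi_i+C(\nu,\vare),\qquad \sum_{i<N}\pi_i\leq2\sum_{i<N}\mathbf 1_{F_i}+C(\nu,\vare).
\]
\end{lemma}

\begin{proof}
Along each residue class modulo $\nu$, both $\exp\sum(\mathbf 1_{F_i}-2\pi_i)$ and $\exp\sum(\pi_i/2-\mathbf 1_{F_i})$ are positive supermartingales. Apply the maximal inequality to each of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop boxes}]
Below, $C_*$ denotes constants that depend only on $\vare$, $\kappa$ and $D$.

\subsubsection*{Step 1: Most generations are regular}
Fix $(t,z)$ and choose $(s,z_0)$ uniformly among the values with $t\in[s,s+\tau)$. Then the binary digits of $(t-s)/\tau$ and the $b$-adic digits of $(z-z_0)/L$ are independent and uniform. The event $z\notin\Omega_i^\circ$ depends on one digit and has probability at most $2D\vare_x$. The event that $t$ misses the core of its dyadic interval of a given order depends on the next $\log_2(1/\vare_t)$ digits and has probability $2\vare_t$. The intervals $I_i$, $i<N$, have distinct orders less than $n_bN$. So by Lemma \ref{lem count},
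\begin{align}\label{layers}
\#\{i<N:(t,z)\notin B_i^\circ\}\leq C\vare^2N+C_*\quad\text{for all }N,
\end{align}
except for a proportion $2\vare$ of the shifts. By Fubini's theorem, the $q$-measure of the set where \eqref{layers} fails has average at most $C\vare Z$.

Now fix $(s,z_0)$. Each of the following bounds holds for all $N$, outside a set of $\PP$-measure at most $\vare$.
\begin{itemize}
\item Where \eqref{layers} holds, at most $C\vare N+C_*$ indices $i<N$ have $q(B_i\setminus B_i^\circ)>\vare q(B_i)$. This is the second inequality of Lemma \ref{lem count} for the events $(t,z)\notin B_i^\circ$, with $\nu=\log_2(1/\vare_t)$.
\item The number $a_N$ of indices $i<N$ with $X_i>A$ is at most $\vare N+C_*$, if $A$ is large. Indeed, Lemma \ref{lem moments} shows that $(1+X_N/A)(4/3)^{a_N}(1+C(b,\beta)/A)^{-N}$ is a supermartingale, and its initial value is at most $2$.
\item At most $C_*$ indices have $O_i>\delta_1$, by Lemma \ref{lem moments} and Markov's inequality.
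\item At most $4\vare N+C_*$ indices $i<N$ have $B_i$ regular and not terminal while $\mu_{i+1}>\Theta b^{-k-1}\mu_i$. This follows from Lemmas \ref{lem step} and \ref{lem count}.
\end{itemize}
Call a point of $\Sigma$ \emph{typical} if \eqref{layers} and these four bounds hold. The $q$-measure of the other points has average at most $C\vare Z$.

\subsubsection*{Step 2: The family $\cB$}
Let $N_0$ be the number of generations with large cells, so that $r_{N_0}=\min\{L,2\pi\}$. Consider a typical point and an index $i\geq N_0$ such that none of $B_0,\dots,B_{i-1}$ is terminal. The numbers $\mu$ never increase. In all but $C\vare i+C_*$ steps they decrease at least by the factor $\Theta b^{-k-1}\leq b^{\vare-k-1}$. For small $\vare$ we obtain $\mu_i\leq C_*Mb^{-N_0/2}b^{-2(i-N_0)}$, that is,
\begin{align}\label{morrey}
\mu_i\leq\bar m\,r_i^2,\qquad \bar m:=C_*Mb^{-N_0/2}r_{N_0}^{-2}.
\end{align}
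In both cases (a) and (b) we have
\begin{align}\label{barm}
\bar m\leq C_*\sigma,\qquad \bar m^{\alpha/2}Mr_{N_0}^{-2}\leq C_*\sigma^{\alpha/2}.
\end{align}
Let $\cB$ consist of the maximal terminal boxes that contain a typical point. Then (i) holds, and (ii) holds for small $\sigma$.

\subsubsection*{Step 3: The remaining points}
A typical point $(t,z)\notin\bigcup\cB$ satisfies \eqref{morrey} for all $i\geq N_0$. We use Hedberg's argument \cite{Hedberg}. Put $u^*:=\sup_{i\geq N_0}\fint_{\Omega_i}|\nabla u(t)|$, so that $\|u^*(t)\|_2\leq2\|\nabla u(t)\|_2$. At almost every such point, Poincar\'e's inequality along the chain of cubes gives
\[
|u(t,z)|\leq(\bar m\,r_i^{2-D})^{1/2}+C_*r_iu^*(t,z),\qquad i\geq N_0 .
\]
If $|u|^2\geq4\bar m\,r_{N_0}^{2-D}$, take the largest $i$ with $|u|^2\geq4\bar m\,r_i^{2-D}$. Then $|u|\leq C_*r_iu^*$ and $r_i^2\leq C_*\bar m^{\alpha/2}|u|^{-\alpha}$. Otherwise $|u|^\alpha\lesssim\bar m^{\alpha/2}r_{N_0}^{-2}$. In either case
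\[
|u|^{\alpha+2}\leq C_*\bar m^{\alpha/2}\big((u^*)^2+r_{N_0}^{-2}|u|^2\big).
\]
By \eqref{barm}, these points contribute at most $C_*\sigma^{\alpha/2}(Z+\tau)$ to the integral of $p$. For small $\sigma$ this proves (iii).
\end{proof}

\section{Exclusion of sheets}\label{sec sheets}
The next proposition says that in a box of small mass, the kinetic energy in any two directions controls the potential energy.

\begin{proposition}[No sheets of small mass]\label{prop sheets}
There is $C_0\geq1$, depending only on $D$, with the following property. For all widths $\vare_t,\vare_x$ and all $\eta>0$ there are $m,C_1>0$ such that
\[
p(B)\leq C_0\big(\Pi:S(B)+p(B\setminus B^\circ)\big)+\eta\big((e+p)(B)+r^2|I|^{-2}\rho(B)\big)+C_1r^{-2}\rho(B)
\]
for every solution, every two-dimensional subspace $\Pi\subset\R^D$ and every small box $B=I\times\Omega$ with $\sup_{t\in I}\int_\Omega\rho\,dz\leq mr^2$.
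\end{proposition}

In this section $z=(a,\omega)\in\Pi\times\Pi^\perp=\R^2\times\R^{D-2}$. Functions on the torus $\XX:=(\R/2\sqrt D\,\Z)^2$ are regarded as periodic functions of $a$, and $\DD_s(a)$ is the disc of radius $s$ centered at $a$. We shall use the Gagliardo--Nirenberg inequality on $\R^{D-2}$,
\begin{align}\label{gn}
\|f\|_{L^{\alpha+2}_\omega}^{\alpha+2}\lesssim\|f\|_{L^2_\omega}^{\alpha}\|\nabla_\omega f\|_{L^2_\omega}^2 .
\end{align}

\subsection{A weight adapted to the mass}
\begin{lemma}\label{lem weight}
Let $\Lambda,\vartheta\in(0,1)$, and let $m$ be sufficiently small in terms of them. To every continuous $\varrho\geq0$ on $\XX$ with $\int\varrho\leq m$ one can assign $\phi\in C^{1,1}(\XX)$ such that the following statements hold.
\begin{itemize}
\item[(i)] $\nabla^2\phi\geq-\Id$, $\Delta\phi\leq1$ and $|\phi|+|\nabla\phi|\leq\vartheta$. In particular $\nabla^2\phi\leq2\,\Id$.
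\item[(ii)] For some $C_\Gamma$ depending only on $D$, we have $\Delta\phi=1$ almost everywhere outside the closed set
\[
\Gamma(\varrho):=\Big\{a:\fint_{\DD_s(a)}\varrho\leq C_\Gamma\Lambda\ \text{ for all }s>0\Big\}.
\]
\item[(iii)] If $\phi_1,\phi_2$ are assigned to $\varrho_1,\varrho_2$, then
\[
\int_\XX\big(|\nabla(\phi_1-\phi_2)|^2+\vartheta^{-1}|\phi_1-\phi_2|^2\big)(\varrho_1+\Lambda)\lesssim-\int_\XX(\phi_1-\phi_2)(\varrho_1-\varrho_2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the class of continuous $\phi$ on $\XX$ with $\Delta\phi\leq1$. Equivalently, $\fint_{\DD_s(a)}\phi\leq\phi(a)+s^2/8$ for all discs. Hence $\mathcal A$ is preserved by translations, convex combinations, addition of constants, and infima that are continuous. Put $\phi^\flat(c):=\min_{a\in\R^2}(\phi(a)+\frac12|a-c|^2)$. We minimize over $\mathcal A$ the functional
\[
\cJ_\varrho(\phi):=\int_\XX\phi\,(\varrho+\Lambda)+\Lambda\vartheta\int_\XX\exp(-\phi^\flat/\vartheta).
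\]

\subsubsection*{Step 1: Existence and proof of (i)}
Let $\hat\phi+\frac12|a|^2$ be the convex envelope of $\phi+\frac12|a|^2$. Explicitly,
\[
\hat\phi(a)=\inf\Big\{\sum\theta_i\big(\phi(a+c_i)+\tfrac12|c_i|^2\big):\ \theta_i\geq0,\ \sum\theta_i=1,\ \sum\theta_ic_i=0\Big\}.
\]
As in \cite{ALL}, this formula shows that $\hat\phi\in\mathcal A$. Moreover $\hat\phi\leq\phi$ and $\hat\phi^\flat=\phi^\flat$. So we may restrict to functions with $\nabla^2\phi\geq-\Id$. These are uniformly Lipschitz, and $\cJ_\varrho\to\infty$ as their mean tends to $\pm\infty$. By Arzel\`a--Ascoli there is a minimizer with $\nabla^2\phi\geq-\Id$. We assign it to $\varrho$; it is unique by Step 3.

From $\cJ_\varrho(\phi)\leq\cJ_\varrho(0)$ and $\phi^\flat\leq\phi$ we get
\[
\Lambda\int_\XX\big(\vartheta\exp(-\phi/\vartheta)-\vartheta+\phi\big)\leq m\|\phi\|_\infty .
\]
The integrand is positive for $\phi\neq0$ and grows at least linearly. With the Lipschitz bound, this forces $\|\phi\|_\infty\to0$ as $m\to0$, uniformly in $\varrho$. The Hessian bound then gives $\|\nabla\phi\|_\infty\to0$.

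\subsubsection*{Step 2: Proof of (ii)}
Put $h:=1-\Delta\phi\in[0,3]$. Let $\psi\geq0$ be continuous with $-\Delta\psi\leq h$. Then $\phi-t\psi\in\mathcal A$ for $0<t\leq1$. Every point $a$ at which $\phi^\flat(c)$ is attained satisfies $c=\Phi(a):=a+\nabla\phi(a)$. Thus
\[
\limsup_{t\to0}t^{-1}\big(\phi^\flat-(\phi-t\psi)^\flat\big)(c)\leq\max_{\Phi(a)=c}\psi(a),
\]
and these quotients are bounded by $\|\psi\|_\infty$. Since $\phi^\flat\geq-\vartheta$ and $\Phi$ is $3$-Lipschitz, minimality and the area formula give
\begin{align}\label{variation}
\int_\XX\psi\varrho\lesssim\Lambda\int_\XX\max_{\Phi(a)=c}\psi(a)\,dc\lesssim\Lambda\int_\XX\psi .
\end{align}
For $s\leq1$ let $g_s(a):=\frac1{2\pi}\big(\log\frac s{|a|}-\frac12+\frac{|a|^2}{2s^2}\big)\mathbf 1_{|a|<s}$. Then $g_s\geq0$, $-\Delta g_s\leq\delta_0$, $\int g_s\lesssim s^2$, and $g_s\gtrsim1$ on $\DD_{s/2}(0)$. Let $a_0$ lie in the support of $h$, and apply \eqref{variation} to $\psi=g_s*(h\mathbf 1_{\DD_{s/8}(a_0)})$. After division by $\int_{\DD_{s/8}(a_0)}h>0$ we find $\int_{\DD_{s/4}(a_0)}\varrho\lesssim\Lambda s^2$. Larger discs are covered by taking $m\leq\Lambda$.

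\subsubsection*{Step 3: Proof of (iii)}
Let $\bar\phi:=\frac12(\phi_1+\phi_2)$. We use the two competitors
\[
\phi_3(a):=\frac12\min_c\big(\phi_1(a+c)+\phi_2(a-c)+|c|^2\big),\qquad
\phi_4:=\bar\phi-\vartheta\log\cosh\frac{\phi_1-\phi_2}{2\vartheta}.
\]
The first lies in $\mathcal A$ as an infimum. The second is a concave function of $(\phi_1,\phi_2)$ whose partial derivatives are positive and sum to $1$, so it also lies in $\mathcal A$. By (i),
\[
\bar\phi-\phi_3\gtrsim|\nabla(\phi_1-\phi_2)|^2,\qquad \bar\phi-\phi_4\gtrsim\vartheta^{-1}|\phi_1-\phi_2|^2 .
\]
The parallelogram law gives $\phi_3^\flat=\frac12(\phi_1^\flat+\phi_2^\flat)$. Also, $\exp(-\phi_4/\vartheta)$ is the mean of $\exp(-\phi_1/\vartheta)$ and $\exp(-\phi_2/\vartheta)$. It follows that
\[
2\exp(-\phi_i^\flat/\vartheta)\leq\exp(-\phi_1^\flat/\vartheta)+\exp(-\phi_2^\flat/\vartheta),\qquad i=3,4.
\]
The inequalities $\cJ_{\varrho_1}(\phi_1)\leq\cJ_{\varrho_1}(\phi_i)$ now bound the left side of (iii) by $C(\cJ_{\varrho_1}(\phi_2)-\cJ_{\varrho_1}(\phi_1))$. Adding $C(\cJ_{\varrho_2}(\phi_1)-\cJ_{\varrho_2}(\phi_2))\geq0$ gives the claim.
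\end{proof}

\subsection{A paraproduct estimate}
Let $P_N$, $P_{\leq N}$ be the usual smooth Littlewood--Paley projections in $a$. For a distribution $h$ on $\XX$ define the paraproduct
\[
\cT_hw:=\sum_{N\geq8}(P_Nh)\,P_{\leq N/8}w .
\]
Its $N$-th term has frequency comparable to $N$. We use the classical bounds \cite{Bony,Stein}
\begin{align}\label{bony}
\|\cT_h\|_{L^2_a\to L^2_a}+\|\cT_h\|_{H^{-1}_a\to H^{-1}_a}+\|h-\cT_h\|_{H^1_a\to H^1_a}\lesssim\|h\|_\infty ,
\end{align}
which hold on $\XX$ and on $\R^2$, also for $L^2_\omega$-valued functions.

\begin{lemma}\label{lem para}
Let $w$ be smooth and compactly supported on $\XX\times\R^{D-2}$. Put $\varrho:=\|w\|^2_{L^2_\omega}$ and assume that $\Gamma:=\Gamma(\varrho)$ is not empty.
\begin{itemize}
\item[(i)] If $|h|\leq3$ and $h=0$ outside $\Gamma$, then $\|\cT_hw\|_{\alpha+2}^{\alpha+2}+\|\cT_h^*w\|_{\alpha+2}^{\alpha+2}\lesssim\Lambda^{\alpha/2}\|\nabla_\omega w\|_2^2$.
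\item[(ii)] If $Y\in L^2(\XX)$ and $g=\diver Y$ is supported in $\Gamma$, then $\|\cT_gw\|^2_{H^{-1}_aL^2_\omega}\lesssim\Lambda\|Y\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\gamma(a):=\mathrm{dist}(a,\Gamma)$. On every disc that meets $\Gamma$, the average of $\varrho$ is $O(\Lambda)$.

(i) We have $|P_Nh(a)|\lesssim(1+N\gamma(a))^{-3}$. Summing over $N$, the kernels $K$ of $\cT_h$ and of $\cT_h^*$ satisfy
\[
|K(a,a')|\lesssim(\gamma(a)+|a-a'|)^{-2},\qquad|\nabla_aK(a,a')|\lesssim|a-a'|^{-3}.
\]
Let $F$ be $\cT_hw$ or $\cT_h^*w$. We claim that for every disc $\DD=\DD_s(a_0)$, with $F_\DD=\fint_\DD F\,da$,
\begin{align}\label{bmo}
\fint_\DD\|F-F_\DD\|_{L^2_\omega}\,da\lesssim\sqrt\Lambda .
\end{align}
Let $\DD'$ be the concentric disc of radius $4\max\{s,\gamma(a_0)\}$. It meets $\Gamma$. By the gradient bound, the part of $w$ outside $\DD'$ contributes $C\sum_i2^{-i}\fint_{2^i\DD'}\sqrt\varrho\lesssim\sqrt\Lambda$. The part inside $\DD'$ contributes $C(\fint_{\DD'}\varrho)^{1/2}$. This follows from the $L^2$-bound if $\gamma(a_0)\leq2s$, and from the size bound on $K$ if $\gamma(a_0)>2s$. So \eqref{bmo} holds.

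Let $f(a):=\|F(a)\|_{L^{\alpha+2}_\omega}$. By \eqref{gn}, H\"older's inequality and \eqref{bmo}, its sharp maximal function satisfies
\[
(f^\sharp)^{\alpha+2}\lesssim\Lambda^{\alpha/2}\big(\mathcal M\|\nabla_\omega F\|_{L^2_\omega}\big)^2,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\|F\|_2^2\lesssim\|w\|_2^2\lesssim\Lambda$, we likewise have $(\fint_\XX f)^{\alpha+2}\lesssim\Lambda^{\alpha/2}\|\nabla_\omega F\|_2^2$. Now use the Fefferman--Stein inequality $\|f-\fint_\XX f\|_{\alpha+2}\lesssim\|f^\sharp\|_{\alpha+2}$ (see \cite{Stein}) and $\|\nabla_\omega F\|_2\lesssim\|\nabla_\omega w\|_2$.

(ii) We have $\|P_{\leq N/8}w(a)\|_{L^2_\omega}\lesssim\sqrt\Lambda(1+N\gamma(a))$. Let $\psi_N=N^2\psi(N\cdot)$ be the kernel of $P_N$. Split $\psi=\sum_{i\geq0}\psi^i$, where $\psi^i$ is supported in $\DD_{2^i}(0)$ and each of its Schwartz seminorms is $O(2^{-2i})$. The function $\psi^i_N*g=N(\nabla\psi^i)_N*Y$ is supported where $N\gamma\leq2^i$. Since $\nabla\psi^i$ has mean zero, Plancherel's theorem gives
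\[
\sum_NN^{-2}\|(\psi_N^i*g)P_{\leq N/8}w\|_2^2\lesssim2^{2i}\Lambda\sum_N\|(\nabla\psi^i)_N*Y\|_2^2\lesssim2^{-2i}\Lambda\|Y\|_2^2 .
\]
Summing the square roots over $i$ bounds $\sum_NN^{-2}\|(P_Ng)P_{\leq N/8}w\|_2^2$, which controls the $H^{-1}_aL^2_\omega$-norm squared of $\cT_gw$.
\end{proof}

\subsection{Proof of Proposition \ref{prop sheets}}
\begin{proof}
By the scaling of \eqref{nls} we may assume that $\Omega$ is a unit cube in $\R^D$. Let $\chi\in C_c^\infty(B;[0,1])$ be a standard cut-off with $\chi=1$ on $B^\circ$, and put $V:=|u|^\alpha\mathbf 1_\Omega$. Then
\[
(i\pt_t+\Delta+V)(\chi u)=f_0:=i\chi_tu+2\nabla\chi\cdot\nabla u+u\Delta\chi .
\]
Let $w$ be a mollification of $\chi u$ in $z$. We write $o(1)$ for terms that vanish as the mollification is removed. Since $u\in L^{2\alpha+2}_{t,z}$, we have $Vw\to V\chi u$ in $L^2_{t,z}$, and
\begin{align}\label{forced}
i\pt_tw+\Delta w=F:=f-Vw,\qquad f\to f_0\ \text{ in }L^2_{t,z}.
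\end{align}
In this proof $\|\cdot\|$ is the norm of $L^2_{t,z}$, and $C_\chi$ denotes constants that depend on the widths and $D$. With $\mathcal E:=(e+p)(B)+(1+|I|^{-2})\rho(B)$, we have
\begin{align}\label{sizes}
\|f\|^2+\|\nabla w\|^2\leq C_\chi\mathcal E+o(1),\qquad\|\nabla_aw\|^2\leq\Pi:S(B)+C_\chi\rho(B),\qquad\|w\|^2\leq\rho(B).
\end{align}
We regard $w$ as a function on $I\times\XX\times\R^{D-2}$ and put $\varrho:=\int|w|^2d\omega$. Let $\phi(t)$ be assigned to $\varrho(t)$ by Lemma \ref{lem weight}, with $\Lambda,\vartheta$ to be chosen. Put $h:=1-\Delta\phi$ and $\Gamma(t):=\Gamma(\varrho(t))$. This set is not empty, because $h$ has mean $1$.

\subsubsection*{Step 1: Time derivative of the weight}
With $\mathbf j:=2\im\int\bar w\nabla_aw\,d\omega$ we have $\pt_t\varrho+\diver\mathbf j=2\im\int\bar wf\,d\omega$. In particular $\varrho\in H^1_tL^2_a$, so Lemma \ref{lem weight} (iii) gives $\phi\in H^1_tH^1_a$. Passing to the limit in the difference quotients, we obtain
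\[
\iint\big(|\nabla\phi_t|^2+\vartheta^{-1}\phi_t^2\big)(\varrho+\Lambda)\lesssim-\iint\phi_t\varrho_t\lesssim\|\sqrt\varrho\,\nabla\phi_t\|\,\|\nabla_aw\|+\|\sqrt\varrho\,\phi_t\|\,\|f\| .
\]
Consequently
\begin{align}\label{coherence}
\iint|\nabla\phi_t|^2(\varrho+\Lambda)+\iint|\nabla\phi_t||\mathbf j|\lesssim\|\nabla_aw\|^2+\vartheta\|f\|^2 .
\end{align}

\subsubsection*{Step 2: The virial identity}
We integrate $\frac{d}{dt}\int\nabla\phi\cdot\mathbf j\,da$ over $I$ and use \eqref{forced}:
\[
0=\iint\nabla\phi_t\cdot\mathbf j+4\iint\nabla^2\phi\,\nabla_aw\cdot\nabla_a\bar w+\iint h\,\Delta_a\varrho+2\re\iint\bar F\,(2\nabla\phi\cdot\nabla_aw+w\Delta\phi).
\]
The bounds on $\nabla\phi$ and $\Delta\phi$ are uniform. So the contribution of $-Vw$ to the last term is
\[
-2\iint V\diver_a(|\chi u|^2\nabla\phi)+o(1)=-\iint p\,\diver_a(\chi^2\nabla\phi)+o(1).
\]
We have $\Delta\phi\geq1-3\cdot\mathbf 1_{\Gamma(t)}$ and $|\nabla\phi|\leq\vartheta$. On $\Gamma(t)$ we have $\varrho\lesssim\Lambda$, so by \eqref{gn} the integral of $|w|^{\alpha+2}$ over $\{a\in\Gamma(t)\}$ is at most $C\Lambda^{\alpha/2}\|\nabla w\|^2$. Using also \eqref{coherence}, we conclude that
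\begin{align}\label{virial}
p(B)\leq\iint h\,\Delta_a\varrho+C\big(\|\nabla_aw\|^2+p(B\setminus B^\circ)+\|f\|\|w\|\big)+C_\chi(\vartheta+\Lambda^{\alpha/2})\mathcal E+o(1).
\end{align}

\subsubsection*{Step 3: The normal form}
Let $\la\cdot,\cdot\ra$ be the inner product of $L^2_z$, linear in the first argument. Then
\[
\int h\Delta_a\varrho\,da=2\int h|\nabla_aw|^2dz+2\re\la hw,\Delta_aw\ra .
\]
By \eqref{bony}, this differs from $2\re\la\cT_hw,\Delta_aw\ra$ by at most $C\|w\|^2_{H^1_aL^2_\omega}$. To treat that expression, we integrate $\frac d{dt}\im\la\cT_hw,w\ra$ over $I$ and insert $w_t=i\Delta w-iF$. The terms with $\Delta_\omega$ cancel, since $\Delta_\omega$ commutes with $\cT_h$. What remains is
\[
\int_I\re\la\cT_hw,\Delta_aw\ra\,dt=\int_I\Big(\re\la\cT_h\Delta_aw,w\ra+\im\la\cT_{h_t}w,w\ra+\re\la\cT_hw-\cT_h^*w,f-Vw\ra\Big)dt .
\]
By \eqref{bony}, the first term on the right is at most $C(\|\nabla_aw\|^2+\|w\|^2)$, and the term with $f$ is at most $C\|f\|\|w\|$.

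The set $\{(t,a):a\notin\Gamma(t)\}$ is open, and $h$ vanishes there. So $h_t=-\diver\nabla\phi_t$ is supported in $\Gamma(t)$ for almost every $t$. By Lemma \ref{lem para} (ii) and \eqref{coherence}, the second term is at most
\[
C\sqrt\Lambda\,\|\nabla\phi_t\|_{L^2(I\times\XX)}\big(\|\nabla_aw\|+\|w\|\big)\lesssim\|\nabla_aw\|^2+\|w\|^2+\vartheta\|f\|^2 .
\]
Finally, $\|Vw\|_{L_z^{(\alpha+2)/(\alpha+1)}}\leq\|u\|_{L^{\alpha+2}(\Omega)}^{\alpha+1}$. By Lemma \ref{lem para} (i), and since $\frac{\alpha}{2(\alpha+2)}=\frac1D$, the term with $Vw$ is at most $C\Lambda^{1/D}(\|\nabla w\|^2+p(B))$.

\subsubsection*{Step 4: Conclusion}
We insert these bounds and \eqref{sizes} into \eqref{virial}, use $\|f\|\|w\|\leq\vartheta\|f\|^2+\vartheta^{-1}\|w\|^2$, and remove the mollification. This gives
\[
p(B)\leq C\big(\Pi:S(B)+p(B\setminus B^\circ)\big)+C_\chi(\vartheta+\Lambda^{1/D})\mathcal E+C_\chi\vartheta^{-1}\rho(B).
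\]
Choose $\vartheta$ and $\Lambda$ with $C_\chi(\vartheta+\Lambda^{1/D})\leq\eta$, and then $m$ as in Lemma \ref{lem weight}.
\end{proof}

\section{Finite time blow-up below threshold}\label{sec blowup}
\subsection{Proof of Theorem \ref{thm apriori}}
\begin{proof}
We may assume $M:=M(u)>0$. Let $\vare$ be small, depending only on $D$. We apply Proposition \ref{prop sheets} with the widths of Proposition \ref{prop boxes} and $\eta=\vare/(1+A)$, and put $\kappa:=\min\{m,\vare/C_1\}$. This determines $\sigma$, and we set $c_0:=\sigma$. If $M\leq c_0$, we choose $L$ as in (a) with $L\leq2\sqrt{M/\sigma}$. Otherwise $n=1$, and we choose the smallest $L$ as in (b).

\subsubsection*{Step 1: An estimate on short intervals}
Assume \eqref{short}, and let $B\in\cB$. If $B$ is small, let $\Pi$ be spanned by eigenvectors for $\ld_1(B)$ and $\ld_2(B)$. The two propositions give
\[
\Pi:S(B)\geq C_0^{-1}p(B)-C\vare q(B),\qquad \Pi^\perp:S(B)\geq(D-2)p(B)-C\vare q(B).
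\]
If $B$ is large, then $e(B)\geq(D-1)p(B)-C\vare q(B)$. In both cases
\[
(D-2+C_0^{-1})p(B)-e(B)\leq C\vare q(B).
\]
We sum over $\cB$, average over $(s,z_0)$, and use Proposition \ref{prop boxes} (iii). By \eqref{basic}, the spatial integral of $(D-2+C_0^{-1})p-e$ equals $C_0^{-1}\int p-8E(u)$, and $\cK=8E(u)+(D-1)\int p$. We arrive at
\begin{align}\label{tent}
\int\Big(1-\frac{|t-t_0|}{\tau}\Big)_+\cK(t)\,dt\leq C_2\vare\,\frac{\beta L^2M}{\tau}+C_2(1+E(u)_+)\tau ,
\end{align}
where $C_2$ depends only on $D$. We fix $\vare\leq1/(64C_2)$, and define $\tau_0$ by $16C_2(1+E(u)_+)\tau_0^2=\beta L^2M$.

\subsubsection*{Step 2: Removal of the assumption \eqref{short}}
We claim that \eqref{short} holds whenever $\tau\leq\tau_0$ and $u$ is defined on $[t_0-2\tau,t_0+2\tau]$. Suppose it fails. Then on one of the four quarters of $[t_0-\tau,t_0+\tau]$, with center $t_1$, the integral of $\cK$ exceeds $\beta L^2M/(8\tau)$. If \eqref{short} held for $(t_1,\tau/2)$, then \eqref{tent} would give
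\[
\frac{\beta L^2M}{16\tau}<2C_2\vare\,\frac{\beta L^2M}{\tau}+\frac{C_2}{2}(1+E(u)_+)\tau\leq\frac{\beta L^2M}{16\tau}.
\]
So \eqref{short} fails for $(t_1,\tau/2)$, and $[t_1-\tau,t_1+\tau]\subset[t_0-2\tau,t_0+2\tau]$. By iteration it fails on arbitrarily short subintervals of a fixed compact interval. This contradicts the continuity of $\cK$.

Now cover $[t-h,t+h]$ by $O(h/\tau)$ intervals of radius $\tau=\min\{h/2,\tau_0\}$. The claim gives
\[
\frac1h\int_{t-h}^{t+h}\cK\lesssim\frac{\beta L^2M}{\tau^2}\lesssim1+E(u)_++\frac{L^2M}{h^2}.
\]
For $M\leq c_0$ we have $L^2M\lesssim M^2$. This proves \eqref{apriori}.
\end{proof}

\subsection{Variational preliminaries}
\begin{lemma}[All semivirials have the same threshold]\label{lem semivirial}
Let $0\neq v\in H^1(\R^D)$, and let $H$ be as in \eqref{def QH}. If $Q_H(v)\leq0$, then $\cI_H(v)\geq E_W$. If $E(v)<E_W$, then $Q_H(v)$ is non-zero and its sign does not depend on $H$.
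\end{lemma}

\begin{proof}
Rotate so that $H=\mathrm{diag}(h_1,\dots,h_D)$. Put $P:=\|v\|_{\alpha+2}^{\alpha+2}$ and $t_i:=D\|\pt_iv\|_2^2/P$. The sharp Sobolev inequality \cite{Talenti} reads $\|\nabla v\|_2^{2D}\geq G^2P^{D-2}$. Optimizing it over volume-preserving dilations of the axes gives $P^2\prod t_i\geq G^2$.

If $Q_H(v)=\frac PD\sum h_i(t_i-1)\leq0$, then $\prod t_i^{h_i}\leq1$, because $\log t\leq t-1$. The numbers $1-h_1,\dots,1-h_D$ and $\tr H-D+2$ are non-negative and add up to $2$. By the inequality of arithmetic and geometric means,
\[
\cI_H(v)=\frac{P}{2D}\Big(\sum(1-h_i)t_i+\tr H-D+2\Big)\geq\frac PD\prod t_i^{(1-h_i)/2}\geq\frac PD\prod t_i^{1/2}\geq E_W .
\]
In particular $Q_H(v)=0$ implies $E(v)\geq E_W$. The last claim follows because the admissible matrices form a convex set.
\end{proof}

On $\R^d\times\T$ we use the following facts, which are \cite[Lem.~2.5, Lem.~3.6 and Step 2 in the proof of Prop.~2.7]{Luo}.

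\begin{lemma}[\cite{Luo}]\label{lem luo}
Let $n=1$. The function $c\mapsto m_c$ is non-increasing, $m_c\leq E_W$, and
\[
m_c=\inf\{\cI_{H_x}(v):M(v)=c,\ Q(v)\leq0\}.
\]
\end{lemma}

We treat both theorems at once. For Theorem \ref{thm waveguide} put $\mathfrak m:=m_{M(u)}$, $H_*:=H_x$ and $\delta:=\min\{1,\mathfrak m-E(u)\}$. For Theorem \ref{thm torus} put $\mathfrak m:=E_W$ and $H_*:=\Id$, and assume without loss of generality that $\delta\leq1$.

\begin{lemma}[Trapping]\label{lem trapping}
In both cases, provided $c_\delta$ is small in the second, $Q_{H_*}(u(t))\leq-2\delta$ for all $t\in J$.
\end{lemma}

\begin{proof}
In the first case $Q(u(t))$ cannot vanish, so it stays negative. Then $Q=2(E-\cI_{H_x})\leq-2\delta$ by Lemma \ref{lem luo}.

In the second case take a partition of unity $\sum\chi_\nu^2=1$ on $\MM$, subordinate to unit cubes. Applying the sharp Sobolev inequality to each $\chi_\nu v$ and summing gives $G^{2/D}\|v\|_{\alpha+2}^2\leq\|\nabla v\|_2^2+CM(v)$. Hence for each fixed $c\geq0$ and $M(v)\leq1$,
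\begin{align}\label{gap}
G-cM(v)\leq\|\nabla v\|_2^2\leq G\quad\Longrightarrow\quad E(v)\geq E_W-C(c)M(v).
\end{align}
For small $c_\delta$ it follows by continuity that $\|\nabla u(t)\|_2^2>G$ on $J$. Therefore $Q_{\Id}=\frac{2D}{D-2}\big(E-\frac1D\|\nabla u\|_2^2\big)\leq-2\delta$.
\end{proof}

\subsection{Proof of Theorems \ref{thm waveguide} and \ref{thm torus}}
\begin{proof}
Write $M=M(u)$. We show that $J$ contains no interval $[t_0-2\tau,t_0+2\tau]$, for the number $\tau$ defined below. Suppose that it does.

\subsubsection*{Step 1: Choice of the boxes}
Since $E(u)<E_W$, Theorem \ref{thm apriori} provides $C_3$, depending only on $D$, such that
\[
\int_{t_0-\tau}^{t_0+\tau}\cK\,dt\leq C_3\tau\qquad\text{if }\tau\geq h_0 .
\]
We apply Proposition \ref{prop boxes} again, now with $\vare$ small in terms of $\delta$ and with $\kappa:=\vare\vare_x^2$. Choose $L$ so large that
\[
\tau:=\big(\beta L^2M/(2C_3)\big)^{1/2}\geq h_0
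\]
and that (b) holds for Theorem \ref{thm waveguide}, or (a) for Theorem \ref{thm torus}. In the first case $\tau$ depends only on $d$, $M$ and $\delta$. In the second case $h_0=M$, so for small $c_\delta$ we can take $L\leq C(\delta)\sqrt M$, and then $\tau\leq C(\delta)M$.

Now \eqref{short} holds, with $Z=2C_3\tau$. We fix $(s,z_0)$ such that $p(\Sigma\setminus\bigcup\cB)\leq C\vare\tau$. For a large box $B\in\cB$ let $H_B:=H_x$. For a small one let $H_B$ be the projection onto the span of eigenvectors for $\ld_3(B),\dots,\ld_D(B)$. Then
\begin{align}\label{nonneg}
\sum_{B\in\cB}H_B:T(B)\geq-D\vare\,q(\Sigma)\geq-C\vare\tau .
\end{align}

\subsubsection*{Step 2: Localization at a fixed time}
For $t\in[s,s+\tau)$ let $B_\nu=I_\nu\times\Omega_\nu$ be the boxes of $\cB$ with $t\in I_\nu$, and put $H_\nu:=H_{B_\nu}$. The cells $\Omega_\nu$ are disjoint. Let $u_\nu:=\chi_\nu u(t)$, where $\chi_\nu\in C_c^\infty(\Omega_\nu;[0,1])$ equals $1$ on $\Omega_\nu^\circ$ and $|\nabla\chi_\nu|\lesssim(\vare_xr_\nu)^{-1}$. If the cell is small, $u_\nu$ can be regarded as a function on $\R^D$. Define
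\[
\err(t):=\int_{\MM\setminus\bigcup\Omega_\nu}p+\sum_\nu\int_{\Omega_\nu\setminus\Omega_\nu^\circ}(e+p)+\sum_\nu(\vare_xr_\nu)^{-2}\int_{\Omega_\nu}\rho,\qquad
\mathcal V(t):=\sum_\nu Q_{H_\nu}(u_\nu).
\]
By Proposition \ref{prop boxes} (i) we have $\int_s^{s+\tau}\err\,dt\leq C\vare\tau$. In particular all sums converge absolutely for almost every $t$. Expanding $\nabla(\chi_\nu u)$ and discarding the kinetic energy outside the cells, we find
\begin{align}\label{split}
\sum_\nu E(u_\nu)\leq\mathfrak m-\delta+C_4\,\err(t),\qquad\sum_\nu Q_{H_*}(u_\nu)\leq-2\delta+C_4\,\err(t).
\end{align}
Here $C_4$ depends only on $D$, and the second inequality uses Lemma \ref{lem trapping}. In the same way, $4\mathcal V(t)$ differs from $\sum_\nu\int_{\Omega_\nu}H_\nu:T$ by at most $C\err(t)$. So \eqref{nonneg} yields
\begin{align}\label{V lower}
\int_s^{s+\tau}\mathcal V\,dt\geq-C\vare\tau .
\end{align}

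\subsubsection*{Step 3: The sum of the local semivirials is negative}
We claim that
\begin{align}\label{V upper}
\mathcal V(t)\leq-\delta+C\delta^{-1}\err(t).
\end{align}
Recall that $\mathcal V=2\sum E(u_\nu)-2\sum\cI_{H_\nu}(u_\nu)$ and that each $\cI_{H_\nu}$ is non-negative. If $C_4\err(t)>\delta/2$, then \eqref{split} gives $\mathcal V\leq2E_W+2C_4\err(t)$, which implies \eqref{V upper}.

Let $C_4\err(t)\leq\delta/2$. Suppose that $Q_{H_\nu}(u_\nu)>0$ whenever $u_\nu\neq0$. Then all $E(u_\nu)$ are non-negative, so each of them is less than $E_W$ by \eqref{split}. It follows that $Q_{H_*}(u_\nu)\geq0$ for every $\nu$. For small cells this is Lemma \ref{lem semivirial}, and for large cells $H_\nu=H_*$. This contradicts the second inequality in \eqref{split}.

Hence some $u_\nu\neq0$ has $Q_{H_\nu}(u_\nu)\leq0$. For this index $\cI_{H_\nu}(u_\nu)\geq\mathfrak m$. This follows from Lemma \ref{lem semivirial} if the cell is small, and from Lemma \ref{lem luo} and $M(u_\nu)\leq M$ if it is large. Therefore $\mathcal V(t)\leq2(\mathfrak m-\delta/2)-2\mathfrak m=-\delta$, and \eqref{V upper} is proved.

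\subsubsection*{Step 4: Conclusion}
Integrating \eqref{V upper} and comparing with \eqref{V lower} gives $\delta\tau\leq C\delta^{-1}\vare\tau$. This is false if $\vare$ is a small multiple of $\delta^2$. Thus $|J|\leq4\tau$, which proves both theorems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i) we have $Q(u_0)\neq0$ by the definition of $m_c$. Scattering on $\R^3\times\T$ for $E(u_0)<m_{M(u_0)}$ and $Q(u_0)>0$ is \cite[Thm.~1.2]{Luo}. The other case is Theorem \ref{thm waveguide}.

For (ii), the theorems of \cite{CW} on $\T^3$ and \cite{Yue} on $\T^4$ provide a constant $c>0$ such that $u$ is global whenever
\[
\|\nabla u_0\|_2^2+cM(u_0)<G\quad\text{and}\quad E(u_0)+\frac c2M(u_0)<E_W.
\]
If $\|\nabla u_0\|_2^2<G$ and the mass is small in terms of $\delta$, both conditions hold, the first one by \eqref{gap}. The other case is Theorem \ref{thm torus}.
\end{proof}

\end{document}
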